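\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Uniqueness for quasistatic Coulomb friction\\
with normal compliance in plane elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a plane linearly elastic body in quasistatic contact with a
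compliant foundation, with Coulomb friction and without viscosity. We prove
that the evolution is unique, and depends on the data in a locally Lipschitz
way, if the friction coefficient is below a critical value. The material may be
anisotropic and inhomogeneous, and the smooth contact arc may have any length.
The compliance law is assumed to have a bounded and H\"older continuous
derivative, and the critical value is then independent of the loads and of the
time interval. Superlinear power laws are covered for loads of bounded
amplitude. The main tool is a Lipschitz estimate in the supremum norm for the
inverse of a friction operator with time dependent threshold, which holds
although the elastic stiffness obeys no maximum principle.
\end{abstract}

\section{Introduction}

Dry friction between elastic parts governs the response of bolted joints,
shrink fits and brakes, and causes much of their damping and wear. Under slowly
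varying loads inertia is negligible, and the response is a rate independent
hysteresis process. A model of this process can be used for prediction only if
the loading history determines the solution. This is a delicate matter for
Coulomb's law, whose threshold is proportional to the unknown contact pressure.
The mathematical results obtained since the work of Duvaut and Lions \cite{DL}
can be arranged in four groups.
\begin{enumerate}
\item[(1)] \emph{Static and incremental problems.} Under normal compliance, that
is, when the contact pressure is a function of the penetration, a single load
step is uniquely solvable for small friction, see Klarbring, Mikeli\'c and
Shillor \cite{KMS88,KMS89}. For rigid obstacles see Ballard and Iurlano
\cite{BI23}, and the example of nonuniqueness by Hild \cite{Hild}.
\item[(2)] \emph{Evolution of viscoelastic bodies} with normal compliance. Here
both existence and uniqueness are known, see Martins and Oden \cite{MO} and
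Chau, Motreanu and Sofonea \cite{CMS}.
\item[(3)] \emph{Quasistatic evolution of elastic bodies.} Existence under
smallness conditions is due to Andersson \cite{An91} and Klarbring, Mikeli\'c
and Shillor \cite{KMS91} for normal compliance, see also \cite{MS}, and to
Andersson \cite{An00} for rigid obstacles. For recent work on large friction
coefficients see \cite{BI25}.
\item[(4)] \emph{Systems with finitely many degrees of freedom}, surveyed by
Andersson and Klarbring \cite{AK}. Ballard \cite{Ba} showed that quasistatic
uniqueness can fail for arbitrarily small friction. If each node has only one
tangential direction, the admissible friction forces form a box, and one can
use the Lipschitz estimates for polyhedral constraints of Dupuis and Ishii
\cite{DI} and Krej\v c\'\i{} and Vladimirov \cite{Kr,KV}. Their constants
depend on the number of nodes.
\end{enumerate}

To our knowledge, uniqueness in group (3) has remained open for the normal
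compliance model since the first existence theorems, however small the friction
coefficient; see \cite{AK,SST} for accounts of the theory. The energy method
produces the difference of the velocities of two solutions, and without
viscosity nothing controls it. The uniqueness theorems for rate independent
problems with state dependent thresholds in \cite{BKS,MR} require a smoothness
of the constraint which a pointwise bound on the traction does not have. In view
of \cite{Ba}, a positive answer must use more than smallness. We give one for
plane bodies (Theorem \ref{main} and Corollary \ref{cor}).

The method comes from the work of Kaltenbacher and Krej\v c\'\i{} on
piezoelectric hysteresis \cite[Section 3]{KK}. They invert a Preisach operator
with a time dependent coefficient, and obtain a Lipschitz bound in the supremum
norm which involves no time derivatives. They discretize the memory into layers
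and show that, in each layer, a truncated square $\max\{d^2,\lambda^2\}$ of the
difference $d$ of two solutions cannot increase. Each layer costs one factor in
the Lipschitz constant, and the product of these factors has an exponential
bound which survives the refinement of the layers. We follow this plan, with
cells of the contact boundary in place of memory layers. We also borrow from
\cite{KK} the freezing of a continuous coefficient on short time intervals.

Memory layers are ordered, whereas boundary cells are not, and the elastic
interaction between cells has both signs. We therefore let a variational
problem choose where to truncate and at which level, see \eqref{Phi}. This
construction is related to the maximum of projected quadratic forms over the
faces of a polyhedron used in \cite{Kr}, which we recall being credited there to
Lovicar. The new points are that the resulting bound is independent of the
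number of cells, and that it tolerates the Hilbert transform through which the
slip acts on the contact pressure.

Section \ref{model} introduces the contact problem. Section \ref{inv} contains
the Lipschitz estimate for friction operators on the circle. In Section
\ref{plane} we reduce the contact problem to the boundary and prove uniqueness.
Section \ref{power} treats power laws and lists the cases that remain open.

\section{The model}\label{model}

The body occupies a bounded Lipschitz domain $\Omega\subset\R^2$, whose boundary
is divided into a clamped part $\Gamma_D$, a loaded part $\Gamma_N$ and a
potential contact zone $\Gamma_C$. We write $v_\nu$ and $v_\tau$ for the outer
normal and the tangential component of a vector $v$ on the boundary. With the
elasticity tensor $\mathbf C$, the symmetric gradient $\nabla_s$, a body force
$f_\Omega$ and a surface force $f_N$, we set
\[
X=\{v\in H^1(\Omega)^2: v=0\text{ on }\Gamma_D\},\qquad
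\mathfrak a(u,v)=\int_\Omega\mathbf C\nabla_su:\nabla_sv ,
\]
\[
\ell(t)v=\int_\Omega f_\Omega(t)\cdot v+\int_{\Gamma_N}f_N(t)\cdot v .
\]
On $\Gamma_C$ the foundation exerts a pressure $p(x,u_\nu)$ and a tangential
traction $\sigma$. The modulus of $\sigma$ is at most $g(x,u_\nu)$, and slip
occurs only at this threshold and in the direction opposite to $\sigma$.
Coulomb's law is the case $g=\mathcal Fp$, with friction coefficient
$\mathcal F=\mathcal F(x)\ge0$.

Let $\Sign v=\{v/|v|\}$ for $v\ne0$ and $\Sign0=[-1,1]$. A \emph{solution} is a
function $u\in W^{1,1}(0,T;X)$ for which there is
$\sigma\in L^\infty(0,T;L^2(\Gamma_C))$ such that, for a.e.\ $t$,
\begin{gather}
\mathfrak a(u,v)+\int_{\Gamma_C}p(x,u_\nu)v_\nu
=\ell(t)v+\int_{\Gamma_C}\sigma v_\tau\qquad\forall v\in X,\label{equil}\\
-\sigma\in g(x,u_\nu)\Sign\dot u_\tau\qquad\text{a.e.\ on }\Gamma_C.
\label{coulomb}
\end{gather}
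The initial state $u(0)$ is prescribed. Equation \eqref{equil} determines a
representative of $\sigma$ which is weakly continuous in time, and we always
use this representative.

\begin{remark}
Eliminating $\sigma$ gives the equivalent and more customary inequality
\[
\mathfrak a(u,v-\dot u)+\int_{\Gamma_C}p(x,u_\nu)(v_\nu-\dot u_\nu)
+\int_{\Gamma_C}g(x,u_\nu)(|v_\tau|-|\dot u_\tau|)\ge\ell(t)(v-\dot u)
\quad\forall v\in X .
\]
Existence of solutions is the subject of \cite{An91,KMS91,MS} and is not
reconsidered here.
\end{remark}

\section{Inversion of friction operators with time dependent thresholds}
\label{inv}

In this section we work on $\T=\R/2\pi\mathbb Z$, with distance $|x-y|$. The
scalar product of $L^2(\T)$ is $\la\cdot,\cdot\ra$ and the norm of $L^q(\T)$ is
$\|\cdot\|_q$. Let $\Lambda$ and $H$ be the Fourier multipliers with symbols
$|k|$ and $-i\sgn k$, and put $\|u\|_{H^{1/2}}^2=\la(\Lambda+1)u,u\ra$. Off the
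diagonal, $\Lambda$ and $H$ have the kernels $-J(x-y)$ and $Q(x-y)$, where
\[
J(x)=\frac1{4\pi\sin^2(x/2)}\ge\frac1{\pi|x|^2},\qquad
Q(x)=\frac1{2\pi}\cot\frac x2=J(x)\sin x .
\]
The friction law enters the comparison of two solutions through the following
inequality.

\begin{lemma}\label{sign}
Let $g_i\ge0$ and $-\sigma_i\in g_i\Sign v_i$ for $i=1,2$. Then
$(\sigma_1-\sigma_2)(v_1-v_2)\le|g_1-g_2|\,|v_1-v_2|$.
\end{lemma}

\begin{proof}
Add $\sigma_1(v_1-v_2)\le g_1(|v_2|-|v_1|)$ and
$\sigma_2(v_2-v_1)\le g_2(|v_1|-|v_2|)$.
\end{proof}

\begin{definition}\label{proc}
A triple $(z,\sigma,g)$ is a \emph{friction process} if $z$, $g$ and
$f:=(\Lambda+1)z-\sigma$ belong to $W^{1,1}(0,T;L^2(\T))$, $g\ge0$, and
$-\sigma\in g\Sign\dot z$ a.e.\ in $\T\times(0,T)$.
\end{definition}

For such a process, $z(t)$ is bounded in $H^1(\T)$, and
$\sigma(t)=(\Lambda+1)z(t)-f(t)$ satisfies $|\sigma(t)|\le g(t)$ for every $t$.
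The stiffness operators that we need are lower order perturbations of $\Lambda$.
The perturbation need not be small and need not have a sign.

\begin{hypothesis}\label{hypA}
The operator $A=\Lambda+B+R$ is symmetric, where $B$ and $R$ are bounded on
$L^2(\T)$. There are a constant $K\ge1$ and a function $\beta\ge1$ with
$\|\beta\|_8\le K$ such that:
\begin{itemize}
\item[(i)] $\la Au,u\ra\ge K^{-1}\|u\|_{H^{1/2}}^2$ for $u\in H^{1/2}(\T)$;
\item[(ii)] $\|Bu\|_2\le K\|u\|_2$, $|B1|\le\beta$, and for bounded $u$ we have
$Bu=bu+\int_\T\kappa(\cdot,y)u(y)\dd y$, where $b\in L^\infty(\T)$, the kernel
$\kappa$ is symmetric, and
\[
\int_\T|\kappa(\cdot,y)|\dd y\in L^2(\T),\qquad
|\kappa(x,y)|\le\frac{\beta(x)+\beta(y)}{|x-y|};
\]
\item[(iii)] $|Ru|\le\beta\|u\|_2$ a.e.\ for $u\in L^2(\T)$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{lip}
There are constants $\eta,C_*>0$, depending only on $K$, with the following
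property. Let $A$ satisfy Hypothesis \ref{hypA}, let $(z_i,\sigma_i,g_i)$,
$i=1,2$, be friction processes, and put $d=z_1-z_2$. If
\begin{equation}\label{pert}
|\sigma_1-\sigma_2-Ad|+|g_1-g_2|\le\omega+\eta|Hd|
\qquad\text{a.e.\ in }\T\times(0,T)
\end{equation}
with a function $0\le\omega\in L^2(\T)$ independent of time, then
\[
\sup_{t\in[0,T]}\|d(t)\|_\infty\le C_*\big(\|d(0)\|_\infty+\|\omega\|_2\big).
\]
\end{theorem}

In particular, among friction processes the solution $z$ of
$Az+g\Sign\dot z\ni F$ is a Lipschitz function of $F$ and $g$ in the supremum
norm. The term $\eta|Hd|$ cannot be absorbed into $\omega$, because $H$ is
unbounded on $L^\infty$.

We first prove a discrete version. Divide $\T$ into $n$ cells of length
$h=2\pi/n$ with midpoints $x_j=jh$. Let $Z_n\subset L^2(\T)$ consist of the
functions which are constant on each cell, and let $\Pi$ be the orthogonal
projection onto $Z_n$. The entries of an operator $M$ on $Z_n$ are normalized by
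$(Mu)_i=h\sum_jM_{ij}u_j$. With $J_{ij}=J(x_i-x_j)$ we define
\[
(\Lambda_nu)_i=h\sum_{j\ne i}J_{ij}(u_i-u_j),\qquad
(H_nu)_i=h\sum_{j\ne i}Q(x_i-x_j)u_j,\qquad
\|u\|_{(n)}^2=\la(\Lambda_n+1)u,u\ra .
\]
Let $E_k$ be the step function with values $e^{ikx_j}$. We use the classical
sums, valid for $0<k<n$,
\[
\sum_{j=1}^{n-1}\frac{\sin^2(\pi jk/n)}{\sin^2(\pi j/n)}=k(n-k),\qquad
\sum_{j=1}^{n-1}\cot\frac{\pi j}n\,\sin\frac{2\pi jk}n=n-2k .
\]
They give
\begin{equation}\label{symb}
\Lambda_nE_k=|k|\Big(1-\frac{|k|}n\Big)E_k,\qquad
H_nE_k=-i\sgn k\,\Big(1-\frac{2|k|}n\Big)E_k\qquad(|k|<n).
\end{equation}

\begin{lemma}\label{fourier}
With an absolute constant $C$, we have for $u\in Z_n$, $z\in H^1(\T)$ and
$N\ge1$:
\begin{itemize}
\item[(i)] $\|u\|_\infty+\|H_nu\|_\infty\le
C(N^{1/2}\|u\|_2+N^{-1/2}\|\Lambda_nu\|_2)$;
\item[(ii)] $\|H_nu\|_\infty\le\|\Lambda_nu\|_1$;
\item[(iii)] $\|\Pi z-z\|_\infty+\|H_n\Pi z-Hz\|_\infty\le Cn^{-1/2}\|z\|_{H^1}$;
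\item[(iv)] $\|\Lambda_n\Pi z\|_2\le C\|z\|_{H^1}$, and
$\Lambda_n\Pi z\to\Lambda z$ in $L^2$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), expand $u$ in the $E_k$ with $-n/2<k\le n/2$. The eigenvalues of
$\Lambda_n$ lie between $|k|/2$ and $|k|$, and we apply the Cauchy--Schwarz
inequality separately to $|k|\le N$ and $|k|>N$.

For $0<k<n$, the quotient of the eigenvalues of $H_n$ and $\Lambda_n$ is
$-i(\frac1k-\frac1{n-k})$. Hence $H_nu$ is the discrete convolution of
$\Lambda_nu$ with $\frac1\pi\sum_{k=1}^{n-1}k^{-1}\sin kx_j$. This kernel is
bounded by $1$, which gives (ii).

We have $\Pi e^{ikx}=\frac{\sin(kh/2)}{kh/2}E_k$. So for $z=e^{ikx}$ the left
side of (iii) is at most $C\min\{1,|k|/n\}$, and (iii) follows by summing the
Fourier series.

Finally, \eqref{symb} gives $\|\Lambda_nu\|_2\le Ch^{-1}\|u(\cdot+h)-u\|_2$, and
$\Pi$ commutes with the shift by $h$. This proves the bound in (iv). The
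convergence holds for trigonometric polynomials, and hence in general.
\end{proof}

The next proposition is the core of the paper. In it, $A_0$ is a comparison
operator which obeys a maximum principle.

\begin{proposition}\label{disc}
Let $A$ and $A_0$ be symmetric operators on $Z_n$, and let $m\in Z_n$ satisfy
$m\ge1$ and $\|m\|_2\le K_1$. Assume that for all $u\in Z_n$
\begin{itemize}
\item[(a)] $\la Au,u\ra\ge K_1^{-1}\|u\|_2^2$ and
$\|(A-\Lambda_n)u\|_2\le K_1\|u\|_2$;
\item[(b)] $A_01\ge1$, and $(A_0)_{ij}\le-J_{ij}/2$ for $i\ne j$;
\item[(c)] $|(A-A_0)u|\le m\|u\|_2$.
\end{itemize}
Then there are $\eta,C_*>0$, depending only on $K_1$, such that the following
holds. If $0\le\omega\in Z_n$ and $d\in W^{1,1}(0,T;Z_n)$ satisfy
\begin{equation}\label{move}
\dot d_i\,(Ad)_i\le\big(\omega_i+\eta|H_nd|_i\big)|\dot d_i|
\qquad\text{for all $i$ and a.e.\ }t,
\end{equation}
then $\|d(t)\|_\infty\le C_*(\|d(0)\|_\infty+\|\omega\|_2)$ for all $t$.
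\end{proposition}

\begin{proof}
By homogeneity it suffices to bound $d$ when $\|d(0)\|_\infty\le1$ and
$\|\omega\|_2\le1$. Replacing $m$ by $m+\omega$ and $K_1$ by $K_1+1$, we may
take $\omega=m$ in \eqref{move}. The constants $C,C_1,C_2,\dots$ depend only on
$K_1$.

\emph{Step 1: properties of $A$ and $A_0$.} By (b),
\[
\la A_0u,u\ra=\la A_01,u^2\ra-\frac{h^2}2\sum_{i\ne j}(A_0)_{ij}(u_i-u_j)^2
\ge\|u\|_2^2 .
\]
Let $M$ be $A$ or $A_0$. Then $\|u\|_2\le C\|Mu\|_2$, and $M-\Lambda_n$ has norm
at most $2K_1$ on $L^2$. Lemma \ref{fourier}(i) gives
$\|u\|_\infty\le C\|Mu\|_2$. Since $M$ is symmetric, duality gives
$\|u\|_2\le C\|Mu\|_1$, and so $\|\Lambda_nu\|_1\le C\|Mu\|_1$. With Lemma
\ref{fourier}(ii) we obtain
\begin{equation}\label{green}
\|u\|_\infty\le C_1\|Mu\|_2,\qquad\|H_nu\|_\infty\le C_1\|Mu\|_1 .
\end{equation}
Moreover, (b) and $|Q|\le J$ imply
\begin{equation}\label{touch}
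v\le0,\ v_i=0\quad\Longrightarrow\quad
(A_0v)_i\ge\frac h2\sum_{j\ne i}J_{ij}|v_j|\ge\frac12|H_nv|_i .
\end{equation}

\emph{Step 2: a truncated energy.} Let $\theta>0$, $\lambda_0>0$ and
$0<\zeta\le1$ be parameters, to be fixed in Step 4, and put
$\gamma(\lambda)=\theta\lambda^2\log(\lambda/\lambda_0)$. For $d,\xi\in Z_n$,
$0\le\psi\in Z_n$ and $\lambda\ge\lambda_0$ we define
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(d;\xi,\psi,\lambda)={}&\la\xi,d\ra-\tfrac12\la\xi,A^{-1}\xi\ra
-\tfrac\zeta2\|\xi\|_1^2-\la|\xi|,\psi\ra\\
&+\lambda\la m,\psi\ra-\tfrac12\la A_0\psi,\psi\ra-\gamma(\lambda),
\end{aligned}
\qquad V(d)=\max_{\xi,\psi,\lambda}\Phi(d;\xi,\psi,\lambda).
\end{equation}
To see the connection with \cite{KK}, take scalars $A=A_0=m=1$ and $\zeta=0$.
The maximum over $\xi$ and $\psi$ is then
$\frac12\max\{d^2,\lambda^2\}-\gamma(\lambda)$.

Since $\gamma$ grows faster than $\lambda^2$, the maximum in \eqref{Phi} is
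attained. The function $V$ is convex, even and locally Lipschitz continuous, and
\begin{equation}\label{upper}
V(d)\le\frac{\|d\|_\infty^2}{2\zeta}+V_0,\qquad
V_0:=\max_{\lambda\ge\lambda_0}
\big(\tfrac12K_1^2\lambda^2-\gamma(\lambda)\big)<\infty .
\end{equation}

\emph{Step 3: maximizers.} Fix $d$ and a maximizer $(\xi,\psi,\lambda)$. Put
$w=d-A^{-1}\xi$ and $s=\zeta\|\xi\|_1$. Optimality with respect to each of the
three variables gives
\begin{align}
&w_i\in(\psi_i+s)\Sign\xi_i\quad\text{for all }i,\label{opt1}\\
&A_0\psi+|\xi|\ge\lambda m,\quad\text{with equality where }\psi>0,\label{opt2}\\
&\la m,\psi\ra\le\gamma'(\lambda),\quad\text{with equality if }
\lambda>\lambda_0.\label{opt3}
\end{align}
We test \eqref{opt1} by $\xi$ and \eqref{opt2} by $\psi$, and obtain
\begin{gather}
\la\xi,d\ra=\la\xi,A^{-1}\xi\ra+\la|\xi|,\psi\ra+\zeta\|\xi\|_1^2,\label{xid}\\
V(d)=\tfrac12\la\xi,A^{-1}\xi\ra+\tfrac\zeta2\|\xi\|_1^2
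+\tfrac12\la|\xi|,\psi\ra
+\big[\tfrac12\lambda\la m,\psi\ra-\gamma(\lambda)\big].\label{value}
\end{gather}
We have $\frac12\lambda\gamma'(\lambda)-\gamma(\lambda)=\frac12\theta\lambda^2$
and $\gamma(\lambda_0)=0$. By \eqref{opt3}, the square bracket therefore lies in
$[0,\frac12\theta\lambda^2]$. In particular,
\begin{equation}\label{mass}
V(d)\le2/\zeta\quad\Longrightarrow\quad\|\xi\|_1\le2/\zeta,\quad s\le2 .
\end{equation}

Next we show that $w$ is small compared with the level $\lambda$. For any
$\xi'\in Z_n$, \eqref{xid} gives
\begin{align*}
V(d)\ge\Phi(d;\xi+\xi',0,\lambda_0)\ge{}&
\tfrac12\la\xi,A^{-1}\xi\ra+\tfrac\zeta2\|\xi\|_1^2+\la|\xi|,\psi\ra\\
&+\la\xi',w\ra-\tfrac12\la\xi',A^{-1}\xi'\ra-s\|\xi'\|_1
-\tfrac\zeta2\|\xi'\|_1^2 .
\end{align*}
Comparing this with \eqref{value}, we find
$\la\xi',w\ra\le\frac12\theta\lambda^2+C\|\xi'\|_2^2+Cs\|\xi'\|_2$. If $w\ne0$,
we choose $\xi'=\sqrt\theta\,\lambda\,w/\|w\|_2$. In all cases
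\begin{equation}\label{small}
\|w\|_2\le C_2(\sqrt\theta\,\lambda+s).
\end{equation}

Finally, $A_0\psi\le\lambda m$ in every cell. This follows from \eqref{opt2}
where $\psi>0$, and from (b) where $\psi=0$. Since also
$\la A_0\psi,1\ra=\la\psi,A_01\ra\ge0$, we get
$\|A_0\psi\|_1\le2\lambda\|m\|_1$. By \eqref{green},
\begin{equation}\label{hilb}
\|H_nA^{-1}\xi\|_\infty+\|H_n\psi\|_\infty\le C_3(\|\xi\|_1+\lambda).
\end{equation}
The constants $C_2$ and $C_3$ do not depend on $\theta$, $\lambda_0$ or $\zeta$.

\emph{Step 4: $V$ cannot increase.} Let $\phi=A_0^{-1}m$. By \eqref{green},
$\|\phi\|_\infty+\|H_n\phi\|_\infty\le C_4$. We now choose, in this order,
\[
\theta=\frac1{(4C_2)^2},\qquad\lambda_0=4C_2+6,\qquad
\zeta=\frac1{1+V_0},\qquad
\eta=\min\Big\{\frac12,\frac\zeta{4C_3},\frac1{2C_4}\Big\}.
\]
Suppose that $V(d)\le2/\zeta$, and let $\xi_i>0$ for a maximizer. By
\eqref{opt1}, the function $v=w-\psi-s$ satisfies $v\le0$ and $v_i=0$. We use
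(c), (b), \eqref{opt2} and \eqref{touch} to obtain
\begin{align*}
(Ad)_i=\xi_i+(Aw)_i
&\ge\xi_i+(A_0\psi)_i+s(A_01)_i+(A_0v)_i-m_i\|w\|_2\\
&\ge m_i(\lambda-\|w\|_2)+\tfrac12|H_nv|_i .
\end{align*}
By \eqref{mass} and \eqref{small}, $\|w\|_2\le\lambda/4+2C_2$. On the other
hand, $d=A^{-1}\xi+\psi+s+v$ and $H_n1=0$, so \eqref{hilb} and \eqref{mass} give
\[
\eta|H_nd|_i\le\eta C_3(2/\zeta+\lambda)+\tfrac12|H_nv|_i
\le1+\lambda/4+\tfrac12|H_nv|_i .
\]
Since $m_i\ge1$, we conclude that
\[
(Ad)_i-m_i-\eta|H_nd|_i\ge m_i(\lambda/2-2C_2-2)>0 .
\]
For $d=d(t)$, inequality \eqref{move} then forces $\dot d_i\le0$. In the same
way, $\xi_i<0$ forces $\dot d_i\ge0$. Hence $\la\xi,\dot d\ra\le0$.

The function $t\mapsto V(d(t))$ is absolutely continuous. If $\xi$ belongs to a
maximizer at time $t$, then $V(d(t'))\ge V(d(t))+\la\xi,d(t')-d(t)\ra$ for all
$t'$. So the derivative of $V(d(t))$ equals $\la\xi,\dot d(t)\ra$ for a.e.\ $t$,
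and $V(d(t))$ is nonincreasing as long as it does not exceed $2/\zeta$. By
\eqref{upper} we have $V(d(0))\le3/(2\zeta)$, and this bound therefore persists
on $[0,T]$. Evaluating $\Phi$ at $(d/\|d\|_2,0,\lambda_0)$ when $d\ne0$, we
obtain $\|d(t)\|_2\le C_5$ for all $t$.

\emph{Step 5: the uniform bound.} Put $C_6=2C_5+4$ and
$W(t)=\max_i(d_i(t)-C_6\phi_i)$. Suppose that $W(t)\ge0$ and that the maximum is
attained at $i$. Then $v=d-C_6\phi-W$ satisfies $v\le0$ and $v_i=0$, so that
\[
(Ad)_i\ge(C_6-C_5)m_i+\tfrac12|H_nv|_i
>m_i+\tfrac12C_6+\tfrac12|H_nv|_i\ge m_i+\eta|H_nd|_i .
\]
For a.e.\ such $t$ we obtain $\dot W=\dot d_i\le0$. Thus $\max\{W,0\}$ is
nonincreasing, and $d\le1+2C_4C_6$. The same argument applies to $-d$.
\end{proof}

To return to the continuum, we approximate friction processes by discrete ones.

\begin{lemma}\label{approx}
Let $(z,\sigma,g)$ be a friction process and $f=(\Lambda+1)z-\sigma$. There are
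$z^n,\sigma^n\in W^{1,1}(0,T;Z_n)$ with
\begin{equation}\label{dproc}
\sigma^n=(\Lambda_n+1)z^n-\Pi f,\qquad
-\sigma^n\in(\Pi g)\Sign\dot z^n\quad\text{a.e.},
\end{equation}
such that $z^n\to z$ and $H_nz^n\to Hz$ uniformly on $\T\times[0,T]$.
\end{lemma}

\begin{proof}
We use Moreau's theorem \cite{Mo}. If a nonempty closed convex set
$\mathcal K(t)$ in a Hilbert space moves with speed at most $v\in L^1(0,T)$ in
the Hausdorff distance, then $-\dot q\in N_{\mathcal K(t)}(q)$,
$q(0)\in\mathcal K(0)$, has an absolutely continuous solution, and
$\|\dot q\|\le v$. Here $N$ denotes the normal cone. We equip $Z_n$ with the
scalar product $\la(\Lambda_n+1)^{-1}\cdot,\cdot\ra$ and take
\[
\mathcal K(t)=\{q\in Z_n:|q-\Pi f(t)|\le\Pi g(t)\},\qquad
q(0)=\Pi(f(0)+\sigma(0)).
\]
Then $z^n=(\Lambda_n+1)^{-1}q$ and $\sigma^n=q-\Pi f$ satisfy \eqref{dproc}, and
$\|\dot z^n\|_2\le\|\dot z^n\|_{(n)}\le\|\dot f\|_2+\|\dot g\|_2$.

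The error $e^n=z^n-\Pi z$ satisfies
\[
(\Lambda_n+1)e^n=\sigma^n-\sigma+r^n,\qquad
r^n=\Pi f-f+(\Lambda+1)z-(\Lambda_n+1)\Pi z .
\]
By Lemma \ref{fourier}(iv), $\|r^n(t)\|_2$ is uniformly bounded and tends to
zero for each $t$. Since $(\Lambda_n+1)e^n(0)=\Pi r^n(0)$, we have
$\|e^n(0)\|_{(n)}\to0$. Lemma \ref{sign} yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|e^n\|_{(n)}^2
=\la\sigma^n-\sigma+r^n,\dot z^n-\dot z\ra
\le\big(\|\Pi g-g\|_2+\|r^n\|_2\big)\|\dot z^n-\dot z\|_2 .
\]
By dominated convergence, $\|e^n(t)\|_2\to0$ uniformly in $t$. As
$\|\Lambda_ne^n(t)\|_2$ is uniformly bounded, the assertion follows from Lemma
\ref{fourier}(i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Let $A_n=\Lambda_n+\Pi(B+R)$ on $Z_n$. We first check that, for large $n$,
Proposition \ref{disc} applies to $A_n$ with $K_1$ depending only on $K$.

The operator $A_n$ is symmetric and $\|(A_n-\Lambda_n)u\|_2\le CK\|u\|_2$. Let
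$u^n\in Z_n$ satisfy $\|u^n\|_{(n)}=1$, where $n\to\infty$. By \eqref{symb} and
Fatou's lemma, a subsequence converges in $L^2$ to some $u$ with
$\|u\|_{H^{1/2}}\le1$. Along this subsequence,
\[
\la A_nu^n,u^n\ra=1+\la(B+R-1)u^n,u^n\ra\ \longrightarrow\
1-\|u\|_{H^{1/2}}^2+\la Au,u\ra\ge K^{-1}.
\]
Hence $\la A_nu,u\ra\ge(2K)^{-1}\|u\|_{(n)}^2$ on $Z_n$ for all large $n$, and
(a) holds.

To construct $A_0$, put $\rho=\Pi(\beta^2)$, so that $\rho\ge1$ and
$\|\rho\|_4\le K^2$. For $i\ne j$, the entry $\kappa_{ij}$ of $\Pi B$ is the
mean value of $\kappa$ over the product of the cells $i$ and $j$. The
Cauchy--Schwarz and Young inequalities give, with an absolute constant $C_0$,
\[
|\kappa_{ij}|\le C\,\frac{\sqrt{\rho_i}+\sqrt{\rho_j}}{|x_i-x_j|}
\le\tfrac14J_{ij}+C_0(\rho_i+\rho_j).
\]
For adjacent cells we have used here that the logarithm is square integrable.
With a constant $N\ge\max\{1,C_0\}$, we define
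\[
A_0=\Lambda_n+\Pi B+D,\qquad D_{ii}=0,\qquad
D_{ij}=\min\big\{N(\rho_i+\rho_j)^2,\ \tfrac12J_{ij}-\kappa_{ij}\big\}
\quad(i\ne j).
\]
Then $A_0$ is symmetric, $(A_0)_{ij}\le-J_{ij}/2$ for $i\ne j$, and
\[
\min\{N\rho_i^2,\tfrac14J_{ij}\}-C_0(\rho_i+\rho_j)\le D_{ij},\qquad
|D_{ij}|\le4N\rho_i^2\rho_j^2 .
\]
Let $r_i=(4\pi N)^{-1/2}\rho_i^{-1}$. Since $\rho_i\le K^2h^{-1/4}$, we have
$h\le r_i\le1$ for all $i$ once $n$ is large. At least $r_i/h$ indices $j\ne i$
then satisfy $|x_i-x_j|\le r_i$, and for these $\frac14J_{ij}\ge N\rho_i^2$.
Using $|\Pi B1|\le\rho$, we obtain
\[
(A_01)_i\ge\sqrt{N/(4\pi)}\,\rho_i-\rho_i-C_0(2\pi\rho_i+\|\rho\|_1).
\]
We fix $N$, depending only on $K$, so that the right side is at least $1$. This
proves (b). Finally $A_n-A_0=\Pi R-D$, so (c) holds with
$m=(1+4NK^4)\rho^2$. Let $\eta$ and $C_*$ be the constants of Proposition
\ref{disc}.

Now let $(z_i^n,\sigma_i^n)$ be given by Lemma \ref{approx}, and put
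$d^n=z_1^n-z_2^n$. From \eqref{dproc} and the definition of $f_i$ we get
\[
\sigma_1^n-\sigma_2^n-A_nd^n
=\Pi\big[(1-B-R)(d^n-d)+\sigma_1-\sigma_2-Ad\big].
\]
By Hypothesis \ref{hypA} there is $m_*\in L^2(\T)$ with
$|(1-B-R)u|\le m_*\|u\|_\infty$. Let $\varepsilon_n$ be the supremum of
$|d^n-d|+|H_nd^n-Hd|$ over $\T\times[0,T]$, so that $\varepsilon_n\to0$. Then
\eqref{pert} implies
\[
|\sigma_1^n-\sigma_2^n-A_nd^n|+|\Pi g_1-\Pi g_2|\le\omega_n+\eta|H_nd^n|,
\qquad\omega_n=\Pi\omega+\varepsilon_n(\Pi m_*+\eta).
\]
Together with Lemma \ref{sign}, this is \eqref{move} for $d^n$, $A_n$ and
$\omega_n$. We apply Proposition \ref{disc} and let $n\to\infty$.
\end{proof}

\section{Plane elastic bodies in frictional contact}\label{plane}

We return to Problem \eqref{equil}--\eqref{coulomb}, under the following
assumptions.

\begin{hypothesis}\label{hypB}\leavevmode
\begin{itemize}
\item[(i)] The tensor $\mathbf C$ is bounded, symmetric and uniformly positive
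definite, and $\Gamma_D$ has positive length. The set $\Gamma_C$ is a compact
arc inside an open arc $\Gamma\subset\partial\Omega\setminus\Gamma_D$. Near each
point of $\Gamma$, both $\partial\Omega$ and $\mathbf C$ are of class
$C^\infty$.
\item[(ii)] The norm $\|\ell\|:=\|f_\Omega\|_{W^{1,1}(0,T;L^2(\Omega))}
+\|f_N\|_{W^{1,1}(0,T;L^2(\Gamma_N))}$ is finite.
\item[(iii)] The functions $p,g:\Gamma_C\times\R\to[0,\infty)$ are measurable in
$x$, and $p(\cdot,0)$, $g(\cdot,0)$ are bounded. The derivative $\partial_yp$
exists and is H\"older continuous on bounded subsets of $\Gamma_C\times\R$, and
\[
0\le\partial_yp(x,y)\le L,\qquad|g(x,y)-g(x,y')|\le\mu|y-y'| .
\]
\end{itemize}
\end{hypothesis}

We call $\Omega,\Gamma_D,\Gamma_C,\Gamma,\mathbf C$ the \emph{data of the body}.
For Coulomb's law one can take $\mu=L\|\mathcal F\|_\infty$.

\medskip
We first transfer the problem to $\T$. After a change of the unit of length,
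arc length identifies $\Gamma$ with an arc of $\T$. Fix
$\chi\in C_c^\infty(\Gamma)$ with $\chi=1$ on $\Gamma_C$. For
$\mathbf s\in H^{-1/2}(\T)^2$, let $U\in X$ solve
$\mathfrak a(U,v)=\la\mathbf s,\chi(v_\nu,v_\tau)\ra$ for all $v\in X$, and put
\[
\mathsf G\mathbf s=\chi(U_\nu,U_\tau)
+(1-\chi)(\Lambda+1)^{-1}\big((1-\chi)\mathbf s\big).
\]
We use the following classical fact, see \cite[Chapter XX]{Ho} or
\cite[Chapter 11]{Gr}. For a second order system with smooth coefficients on a
smooth bounded domain, given by an $H^1$-coercive form, the Neumann-to-Dirichlet
map is a classical pseudodifferential operator of order $-1$.

We apply this in a smooth subdomain which agrees with $\Omega$ near
$\operatorname{supp}\chi$. To make the form coercive, we add a nonnegative zero
order term supported in the interior and use Korn's inequality. The resulting
solution with traction $\chi\mathbf s$ differs from $U$ by a function which,
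near $\operatorname{supp}\chi$, solves the homogeneous system with zero
traction, and is therefore smooth there. After multiplication by $\chi$, the two
boundary operators thus differ by a symmetric operator from $H^{-1/2}$ to
$C^\infty$. By duality and interpolation, this difference is smoothing.

Hence $\mathsf G$ is a real symmetric classical operator of order $-1$. By the
trace theorem,
\[
\la\mathsf G\mathbf s,\mathbf s\ra
=\mathfrak a(U,U)+\|(1-\chi)\mathbf s\|_{H^{-1/2}}^2
\ge C^{-1}\|\mathbf s\|_{H^{-1/2}}^2 .
\]
So $\mathsf G$ is elliptic, and $\mathsf A=\mathsf G^{-1}$ is a real symmetric
classical operator of order $1$, coercive on $H^{1/2}(\T)^2$. We denote its
blocks by $A_{\nu\nu},A_{\nu\tau},A_{\tau\nu},A_{\tau\tau}$.

Let $u^e(t)\in X$ solve $\mathfrak a(u^e(t),v)=\ell(t)v$ for all $v\in X$. By
local elliptic regularity, the norm of $\chi(u_\nu^e,u_\tau^e)$ in
$W^{1,1}(0,T;H^1(\T)^2)$ is at most $C\|\ell\|$. The same bound then holds for
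$(F_\nu,F_\tau):=\mathsf A(\chi(u_\nu^e,u_\tau^e))$ in $W^{1,1}(0,T;L^2(\T)^2)$.

Given a solution $u$, we put $(y,z)=\chi(u_\nu,u_\tau)$ and extend $p=p(x,y)$,
$g=g(x,y)$ and $\sigma$ by zero outside $\Gamma_C$. Since
$(1-\chi)(-p,\sigma)=0$, equation \eqref{equil} yields
\begin{equation}\label{bdry}
\mathsf A(y,z)=(F_\nu-p,\ F_\tau+\sigma).
\end{equation}
Consequently $y,z\in W^{1,1}(0,T;H^{1/2})\cap L^\infty(0,T;H^1)$. With
$M=-A_{\nu\nu}^{-1}A_{\nu\tau}$ and $S=A_{\tau\tau}+A_{\tau\nu}M$, equation
\eqref{bdry} becomes
\begin{equation}\label{red}
y=Mz+A_{\nu\nu}^{-1}(F_\nu-p),\qquad\sigma=Sz+M^*(p-F_\nu)-F_\tau .
\end{equation}
The operator $S$ is symmetric and coercive on $H^{1/2}$, because
$\la Sz,z\ra=\la\mathsf A(Mz,z),(Mz,z)\ra$.

The principal symbol $a(x,k)$ of a real scalar operator satisfies
$a(x,-k)=\overline{a(x,k)}$, and it is real if the operator is symmetric. The
principal symbol of $S$ is therefore $e(x)^2|k|$ with a smooth function $e>0$.
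We replace $z,\sigma,g,F_\tau,S,M$ by
$ez,\sigma/e,g/e,F_\tau/e,e^{-1}Se^{-1},Me^{-1}$. This preserves \eqref{red} and
the friction law, and changes $\mu$ by a fixed factor. The same rule for
symbols, applied to the operators $S-\Lambda$ and $M$ of order zero, now gives
\begin{equation}\label{struct}
S=\Lambda+b_0+S_{-1},\qquad M=M_0+M_{-1},\qquad M_0=a_0+a_1H .
\end{equation}
Here $b_0,a_0,a_1$ are smooth real functions, and $S_{-1}$, $M_{-1}$ have order
$-1$. By \eqref{red} and \eqref{struct}, $(z,\sigma,g)$ is a friction process in
the sense of Definition \ref{proc}.

\medskip
The difference of two solutions will involve the secant slope $c$ of $p$. Fix
$\alpha\in(0,1)$. Let $\mathcal C$ be the set of functions $c$ with
$0\le c\le L$ which vanish outside $\Gamma_C$ and have finite norm
$\|c\|_\alpha:=\|c\|_{C^\alpha(\Gamma_C)}$. For $c\in\mathcal C$ we define
\[
N_c=(A_{\nu\nu}+c)^{-1},\qquad A_c=S+M^*(c-cN_cc)M .
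\]
The operators $N_c:L^2\to H^1$ are bounded uniformly in $c$, and
$N_c-N_{c'}=N_c(c'-c)N_{c'}$. We also put
$m_0(x)=1+\log^2\operatorname{dist}(x,\partial\Gamma_C)$, where
$\partial\Gamma_C$ consists of the two endpoints. Then $m_0\in L^2(\T)$.

\begin{lemma}\label{frozen}
For each $c\in\mathcal C$, the operator $A_c$ satisfies Hypothesis \ref{hypA}
with a constant $K$ which depends only on the data of the body and on $L$. With
a constant $C_\alpha$ which depends in addition on $\alpha$, we have for
$c,c'\in\mathcal C$ and $u\in H^1(\T)$
\begin{align}
|(A_c-A_{c'})u|&\le
C_\alpha(1+\|c'\|_\alpha)\|c-c'\|_\alpha\,m_0\|u\|_\infty,\label{freeze}\\
|M^*(cu)|&\le C_\alpha\|c\|_\alpha\,m_0\|u\|_{H^1}.\label{Mcu}
\end{align}
\end{lemma}

\begin{proof}
In this proof, $C$ depends only on the data of the body and on $L$. The operator
$A_c$ is symmetric. For $w=N_c(cv)$ we have $\la cv,w\ra\ge\la cw,w\ra$, and so
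$\la cv,w\ra\le\la cv,v\ra$ by the Cauchy--Schwarz inequality. Thus
$c-cN_cc\ge0$ and $A_c\ge S$, which proves Hypothesis \ref{hypA}(i).

We write $A_c=\Lambda+B_c+R_c$, where $B_c=b_0+M_0^*cM_0$ and
$R_cu=\phi_c+M_0^*(c\tilde\phi_c)$, with
\[
\phi_c=S_{-1}u+M_{-1}^*(c-cN_cc)Mu,\qquad
\tilde\phi_c=M_{-1}u-N_c(cMu).
\]
The $H^1$ norms of $\phi_c$ and $\tilde\phi_c$ are at most $C\|u\|_2$. Those of
$\phi_c-\phi_{c'}$ and $\tilde\phi_c-\tilde\phi_{c'}$ are at most
$C\|c-c'\|_\infty\|u\|_2$. Since $H^1\subset C^{1/2}$, the kernel of $H$ gives
$|H(c\phi)-\phi Hc|\le C\|c\|_\infty\|\phi\|_{H^1}$ for every bounded $c$. As
$M_0^*=a_0-Ha_1$, we obtain
\begin{equation}\label{comm}
|H(c\phi)|+|M_0^*(c\phi)|\le C(\|c\|_\infty+|Hc|)\|\phi\|_{H^1}.
\end{equation}
Put $\beta=C(1+|Hc|)$ with $C$ large. By the theorem of M.~Riesz, $\|\beta\|_8$
is bounded uniformly on $\mathcal C$. Inequality \eqref{comm} shows that
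$|R_cu|\le\beta\|u\|_2$ and $|B_c1|\le\beta$. Also $B_c$ is bounded on $L^2$,
uniformly in $c$.

To find the kernel of $B_c$, we use the product formula for conjugate functions,
\[
H(vHu+uHv)=Hv\,Hu-vu+\bar v\bar u ,
\]
where the bar denotes the mean value. It follows by multiplying the analytic
functions $v+iHv$ and $u+iHu$. With $v=a_1^2c$ it gives
\[
M_0^*cM_0u=(a_0^2+a_1^2)cu+\varphi_cHu-H(\varphi_cu)-\overline{a_1^2c}\,\bar u,
\qquad\varphi_c=a_0a_1c-H(a_1^2c).
\]
Thus $B_c$ has the form required in Hypothesis \ref{hypA}(ii), with the
symmetric kernel
\[
\kappa(x,y)=(\varphi_c(x)-\varphi_c(y))Q(x-y)-\frac1{2\pi}\overline{a_1^2c}.
\]
By \eqref{comm} we have $|\varphi_c|\le C(1+|Hc|)$. The pointwise bound for
$\kappa$ follows after enlarging the constant in $\beta$.

It remains to use the H\"older continuity of $c$. Each of $c$, $a_0a_1c$ and
$a_1^2c$ is the sum of a function in $C^\alpha(\T)$ and of multiples of the two
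sawtooth functions which jump at the endpoints $x_*$ of $\Gamma_C$. The operator
$H$ is bounded on $C^\alpha(\T)$ by Privalov's theorem, and it maps a sawtooth
function to a multiple of $\log|2\sin((x-x_*)/2)|$, see \cite{Zy}. For
$\varphi(x)=\sgn x$ and for $\varphi(x)=\log|x|$, the substitution $y=x\tilde y$
gives
\[
\int_{-1}^1\frac{|\varphi(x)-\varphi(y)|}{|x-y|}\dd y\le C(1+\log^2|x|)
\qquad(0<|x|<1).
\]
Therefore
\begin{equation}\label{logs}
|Hc(x)|+\int_\T|\kappa(x,y)|\dd y\le C_\alpha\|c\|_\alpha\,m_0(x).
\end{equation}
This completes the verification of Hypothesis \ref{hypA}, and together with
\eqref{comm} it gives \eqref{Mcu}.

The kernel $\kappa$ is linear in $c$, and the sign of $c$ was not used in
\eqref{comm} or \eqref{logs}. Applying \eqref{logs} to $c-c'$ proves
\eqref{freeze} for $B_c-B_{c'}$. For the remaining part we apply \eqref{comm}
and \eqref{logs} to
\[
(R_c-R_{c'})u=\phi_c-\phi_{c'}+M_0^*\big((c-c')\tilde\phi_c\big)
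+M_0^*\big(c'(\tilde\phi_c-\tilde\phi_{c'})\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
There is $\mu_0>0$, depending only on the data of the body and on $L$, such that
the following holds under Hypothesis \ref{hypB} with $\mu\le\mu_0$. For every
$T$, every load and every initial state, Problem \eqref{equil}--\eqref{coulomb}
has at most one solution. Moreover, if $u_1,u_2$ are solutions with loads
$\ell_1,\ell_2$, then
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\|(u_1-u_2)_\tau(t)\|_{L^\infty(\Gamma_C)}
\le\hat C\big(\|(u_1-u_2)_\tau(0)\|_{L^\infty(\Gamma)}+\|\ell_1-\ell_2\|\big).
\end{equation}
The constant $\hat C$ depends on the solutions and the loads only through a
bound for $\|\ell_i\|+\|u_i\|_{C([0,T];X)}$ and a common modulus of continuity
of $u_1,u_2:[0,T]\to X$.
\end{theorem}

\begin{proof}
We denote by $C$ constants which depend only on the data of the body and on $L$,
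and by $\hat C$ constants with the dependence described in the theorem. Let
$Y=y_1-y_2$ and $d=z_1-z_2$, and let $\delta F$ be the difference of the two
load terms in \eqref{red}. The difference of the pressures is $cY$, where
\[
c(x,t)=\int_0^1\partial_yp(x,y_2+\vartheta Y)\dd\vartheta\quad\text{on }\Gamma_C,
\qquad c=0\quad\text{elsewhere}.
\]
The functions $y_i(t)$ are bounded in $H^1\subset C^{1/2}$. They depend
continuously on $t$ in $H^{1/2}$, and hence, by interpolation, in the supremum
norm. So $c(t)$ is bounded in some H\"older space on $\Gamma_C$ and is
continuous in $t$ in the supremum norm. Interpolating once more, we find
$\alpha>0$ such that $c(t)\in\mathcal C$ and $c\in C([0,T];C^\alpha(\Gamma_C))$.
The norm and the modulus of continuity of $c$ are controlled by the quantities
named in the theorem.

Subtracting the equations \eqref{red}, we obtain
\begin{align}
Y&=Md+N_c(\delta F_\nu-cMd),\label{Y}\\
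\sigma_1-\sigma_2&=A_cd+M^*(cN_c\delta F_\nu)-q,\qquad
q:=M^*\delta F_\nu+\delta F_\tau.\label{Sigma}
\end{align}
By \eqref{Y} and \eqref{struct},
\begin{equation}\label{gdiff}
|g_1-g_2|\le C\mu|Y|\le C\mu\big(|Hd|+\|d\|_\infty+\|\delta F_\nu\|_2\big).
\end{equation}
We have $|q(x,t)|\le|q(x,0)|+\int_0^T|\dot q(x,t')|\dd t'$. Together with
\eqref{Mcu}, this shows that the terms containing $\delta F$ in \eqref{Sigma}
and \eqref{gdiff} are bounded, for all $t$, by a single function $\omega_F(x)$
with $\|\omega_F\|_2\le\hat C\|\ell_1-\ell_2\|$.

On an interval $[t_0,t_1]\subset[0,T]$ we freeze the operator at $A=A_{c(t_0)}$,
and we put
\[
\bar d=\sup_{t\in[t_0,t_1]}\|d(t)\|_\infty,\qquad
\varepsilon=C_\alpha(1+\|c(t_0)\|_\alpha)
\sup_{t\in[t_0,t_1]}\|c(t)-c(t_0)\|_\alpha .
\]
From \eqref{freeze}, \eqref{Sigma} and \eqref{gdiff} we get, on this interval,
\[
|\sigma_1-\sigma_2-Ad|+|g_1-g_2|
\le(C\mu+\varepsilon m_0)\bar d+\omega_F+C\mu|Hd| .
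\]
Let $\eta$ and $C_*$ be the constants of Theorem \ref{lip} for the constant $K$
of Lemma \ref{frozen}. They depend only on the data of the body and on $L$. We
choose $\mu_0$ so that $C\mu_0\le\eta$ and $\sqrt{2\pi}\,C_*C\mu_0\le1/4$. We
then divide $[0,T]$ into finitely many intervals on each of which
$C_*\varepsilon\|m_0\|_2\le1/4$. On every such interval, Theorem \ref{lip} gives
\[
\bar d\le C_*\|d(t_0)\|_\infty+\tfrac12\bar d+C_*\|\omega_F\|_2 .
\]
Since $\bar d$ is finite, we conclude that
$\bar d\le2C_*(\|d(t_0)\|_\infty+\|\omega_F\|_2)$. Induction over the intervals
proves \eqref{stab}.

If the loads and the initial states coincide, the same induction gives $d=0$ on
$\T\times[0,T]$. Then $Y=0$ by \eqref{Y}, and $\sigma_1=\sigma_2$ by
\eqref{Sigma}. The two solutions have the same contact tractions, and
\eqref{equil} implies $u_1=u_2$.
\end{proof}

\section{Compliance laws of power type}\label{power}

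The interface law of Martins and Oden \cite{MO} reads
\begin{equation}\label{MOlaw}
p(x,y)=c_\nu(x)\,(y-y_0(x))_+^{m_\nu},\qquad
g(x,y)=c_\tau(x)\,(y-y_0(x))_+^{m_\tau},
\end{equation}
where $y_0\ge0$ is the initial gap. Coulomb's law corresponds to $m_\tau=m_\nu$
and $c_\tau=\mathcal Fc_\nu$. For $m_\nu>1$ the stiffness $\partial_yp$ is
unbounded, and our critical friction depends on the amplitude of the load. It
still does not depend on the duration of the loading or on the number of load
cycles.

\begin{corollary}\label{cor}
Let Hypothesis \ref{hypB}(i), (ii) hold, and let $p,g$ be given by \eqref{MOlaw}
with $m_\nu>1$, $m_\tau\ge1$, H\"older continuous $c_\nu,y_0\ge0$, and bounded
measurable $c_\tau\ge0$. For every $\mathcal R>0$ there is $c_*>0$, depending
only on $\mathcal R$, $p$, $m_\tau$ and the data of the body, such that Problem
\eqref{equil}--\eqref{coulomb} has at most one solution with given $u(0)$
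whenever $\|c_\tau\|_\infty\le c_*$ and
\[
\|u(0)\|_X+\sup_{t\in[0,T]}
\big(\|f_\Omega(t)\|_{L^2(\Omega)}+\|f_N(t)\|_{L^2(\Gamma_N)}\big)\le\mathcal R .
\]
\end{corollary}

\begin{proof}
Choose $a_*>0$ and $\mathcal R'$ such that $\mathfrak a(v,v)\ge a_*\|v\|_X^2$
and $|\ell(t)v|\le\mathcal R'\|v\|_X$ for all such loads. Put
$\varrho=\mathcal R+(\mathcal R'+2)/a_*$.

Traces of functions in $X$ belong to every $L^q(\Gamma_C)$ with $q<\infty$. For
$c_*$ small, the bound $\|u(t)\|_X\le\varrho$ therefore implies
$|\int_{\Gamma_C}\sigma u_\tau|\le\|u(t)\|_X$. Testing \eqref{equil} by $u(t)$
and using $p(x,y)y\ge0$, we then get
$\|u(t)\|_X\le(\mathcal R'+1)/a_*<\varrho$. Since $\|u(0)\|_X<\varrho$ and $u$
is continuous, every solution stays in the ball of radius $\varrho$.

For $c_*\le1$, the functions $p(x,u_\nu)$ and $\sigma$ are thus bounded in
$L^2(\Gamma_C)$. By \eqref{bdry}, which uses only the linear equation
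\eqref{equil}, $u_\nu$ is bounded in $H^1(\Gamma_C)$. Hence $|u_\nu|\le y^*$,
with a constant $y^*$ independent of the solution, of $T$ and of $c_*$.

For $y>y^*$ we replace $p$ by its tangent at $y^*$, and $g$ by its value at
$y^*$. Every solution also solves the modified problem. The modified laws
satisfy Hypothesis \ref{hypB}(iii) with $L$ independent of $c_*$ and with
$\mu\le Cc_*$. After decreasing $c_*$, Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Three cases are not covered by these results. For the piecewise linear law
$m_\nu=1$, the secant slope $c$ has moving jumps, and \eqref{freeze} is not
available. For a rigid obstacle, which is the limit $L\to\infty$, we have no
lower bound on $\mu_0/L$. For three-dimensional bodies the slip is a vector, and
the sign argument in Proposition \ref{disc} does not apply.
\end{remark}

\end{document}
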